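\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\lloc}{\ell_\mathrm{loc}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\head}[1]{\vspace{0.3cm}\noindent{\bf #1.--}}

\begin{document}

\title{High energy localization in one-dimensional potentials with\\
large local fluctuations and a finite correlation length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the high energy localization length for a one-dimensional
potential made of randomly placed bumps of finite width, whose heights have a
power law tail of exponent $\mu$. The law $\lloc\propto E^{\mu/2}$ known for
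$\delta$-peaks is replaced by $\lloc\propto E^{\mu-1/2}$, with an explicit
prefactor. For smooth bumps this holds for every $\mu>1/2$, so that the Born
formula fails even when the variance is finite. For square bumps it holds for
$1/2<\mu<5/2$. Single parameter scaling breaks down in this regime, and
$\mu\leq1/2$ gives superlocalization. The proofs rest on an error bound for the
random phase approximation, valid for arbitrary scatterers and all real moments
of the envelope. This bound also proves the known high energy formulae for
$\delta$-peaks and extends them to general weights.
\end{abstract}

\noindent PACS numbers: 72.15.Rn; 73.20.Fz; 02.50.-r.

\head{Introduction}
Localization by a one-dimensional Hamiltonian $H=-\D^2/\D x^2+V(x)$ is measured
by the growth of the solutions of $H\psi=E\psi$ \cite{LGP}. For $E=k^2>0$ and a
real solution we introduce an envelope and a phase,
\begin{equation}
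  Z(x)=\psi'(x)/k+i\psi(x)=\e^{\xi(x)+i\theta(x)} .
\end{equation}
The Lyapunov exponent is $\gamma=1/\lloc=\lim_{x\to\infty}\xi(x)/x$. At high
energy it is usually computed from the connected correlation function of the
potential, by the Born formula \cite{APS,LGP}
\begin{equation}\label{born}
  \gamma\simeq\frac1{8k^2}\int\D x\,\mean{V(x)V(0)}_c\cos2kx .
\end{equation}

Bienaim\'e and Texier \cite{BT} asked what replaces (\ref{born}) when the
correlations are short ranged but the variance is infinite. They took
$V=\sum_nv_n\delta(x-x_n)$, with Poisson positions of density $\rho$, and used
the first term of a concentration expansion,
\begin{equation}\label{BT}
  \gamma\simeq\frac\rho2\,\big\langle\ln(1+v^2/4k^2)\big\rangle .
\end{equation}
For weights with tail exponent $\mu<2$ this gives $\lloc\propto E^{\mu/2}$. For
logarithmic tails they found a logarithmic energy dependence or
superlocalization, that is, a faster than linear growth of $\xi$. Texier
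\cite{T1} later obtained the growth rates of the moments
$\mean{\e^{s\xi(x)}}$ for symmetric power law disorder, again perturbatively.
Exact results exist for the variance of $\xi$ \cite{T2} and for Cauchy disorder
\cite{CTT}. All these results concern potentials with zero correlation length.
Superlocalization at fixed energy was proved for L\'evy noise by Minami
\cite{Min} and for a lattice of square barriers by Cranston, Molchanov and
Squartini \cite{CMS}; see also \cite{BL}.

A $\delta$-peak represents an impurity of width $a$ only while $ka\ll1$. The
limit $E\to\infty$ at nonzero correlation length is therefore a different
problem, and to our knowledge it has not been solved for power law disorder. We
solve it for
\begin{equation}\label{model}
  V(x)=\sum_nv_n\,u(x-x_n),
\end{equation}
where the $x_n$ are Poisson points of density $\rho$, so that the bumps may
overlap. The profile $u\geq0$ vanishes outside $[0,a]$, is nondecreasing and
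then nonincreasing, and has essential supremum $1$. We say that $u$ has
\emph{regularity} $m$ if its distributional derivative $u^{(m+1)}$ is a finite
measure on the line. A square has regularity $0$, a triangle regularity $1$,
and a $C^\infty$ bump has every regularity. The Fourier transform then obeys
$\hat u(2k)=O(k^{-m-1})$. The weights are i.i.d.\ and independent of the
positions, and for some $A>0$
\begin{equation}\label{tail}
  \Prob(v>y)\simeq A\,y^{-\mu},\qquad \Prob(v<-y)=O(y^{-\mu})
  \qquad(y\to\infty).
\end{equation}
From now on $\simeq$ means that the ratio tends to one. Our main result is that,
\emph{for $\mu>1/2$ and $k\to\infty$,}
\begin{equation}\label{main}
\boxed{\;
  \gamma=\rho A\,\frac{\sqrt\pi\,\Gamma(\mu-\frac12)}{2\,\Gamma(\mu)}
  \Big(\int u^\mu\Big)\,k^{1-2\mu}
  +\frac{\rho\mean{v^2}}{8k^2}\,|\hat u(2k)|^2
  +o\big(k^{1-2\mu}+k^{-2m-4}\big)\;}
\end{equation}
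\emph{where the second term is omitted if $\mu\leq2$.} We also find the limit
distribution of $\xi$ in the regime where the first term dominates, and treat
$\mu\leq1/2$.

The proof reduces the chain to a single scatterer. This reduction is classical
when the phases acquired between scatterers are exactly uniform
\cite{ATAF,NE}, and corrections have been expanded in powers of the reflection
amplitudes \cite{CSR}. We need an error bound that is valid for opaque
scatterers and is also as small as the reflection probability for weak ones.
We derive it first.

\head{Recursion for the phase}
We call \emph{scatterer} any piece of potential surrounded by free space. It
acts by an area preserving map
\[
  M:\ Z\mapsto\alpha Z+\beta Z^*,\qquad|\alpha|^2-|\beta|^2=1 .
\]
Its transmission and reflection probabilities are $T=|\alpha|^{-2}$ and
$R=1-T$. Its \emph{action} is $F=\ln|\alpha|=\frac12\ln(1+|\beta|^2)$. Note that
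$R\leq2F$ and $F\leq\ln\|M\|\leq F+\ln2$. The phase, taken modulo $\pi$, is sent
to a new value $g(\theta)$, and $\xi$ jumps by
\[
  \Delta(\theta)=F+Y(\theta),\qquad
  Y(\theta)=\ln\big|1+(\beta/\alpha)\,\e^{-2i\theta}\big| .
\]
Conservation of area gives $g'=\e^{-2\Delta}$. A bar will denote the uniform
average over $\theta$, and $\|f\|_1=\overline{|f|}$. We have $\overline Y=0$ and
\begin{equation}\label{P}
  \cP(s):=\overline{\e^{s\Delta}}
  =T^{-s/2}\sum_{j\geq0}\binom{s/2}{j}^2R^j=P_{s/2}(2/T-1),
\end{equation}
by Laplace's integral for the Legendre function $P_{s/2}$.

Consider $N$ \emph{arbitrary fixed} scatterers, each preceded by an empty gap.
The gap lengths are independent and exponential, with mean $1/\rho$. Let $\xi_N$
be the total increase of $\xi$, for a uniformly distributed initial phase.
\emph{If $\varepsilon:=\pi\rho/k\leq1/2$, then for all $N$ and all real $s$}
\begin{equation}\label{comp}
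\boxed{\;
  \Big|\ln\mean{\e^{s\xi_N}}-\sum_{n=1}^N\ln\cP_n(s)\Big|
  \leq C_0\,\varepsilon\,|s(s+2)|\sum_{n=1}^NR_n\;}
\end{equation}
\emph{where $C_0$ is an absolute constant.} The proof is a contraction argument
of Doeblin type, in three steps. In it, $C$ denotes absolute constants.

\noindent$\bullet$ \emph{One gap.} Averaging over a gap replaces $f(\theta)$ by
$Df(\theta)=\pi^{-1}\int_0^\pi\D\phi\,w(\phi)f(\theta+\phi)$, where
$w(\phi)=\varepsilon\,\e^{-\varepsilon\phi/\pi}/(1-\e^{-\varepsilon})$. We have
$\overline w=1$ and $\max w-\min w=\varepsilon$. Hence $\overline{Df}=\overline f$
and
\begin{equation}\label{gap}
  \|Df\|_\infty\leq\tfrac12\varepsilon\,\|f\|_1\qquad\text{if }\overline f=0 .
\end{equation}

\noindent$\bullet$ \emph{One scatterer.} Let $\nu=\e^{s\Delta}/\cP(s)$, a
probability density, and let $\tilde\nu$ be its image under $g$. We claim that
\begin{equation}\label{one}
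  \|\nu-1\|_1\leq C|s|\sqrt R,\qquad\|\tilde\nu-1\|_1\leq C|s+2|\sqrt R .
\end{equation}
As $\|\nu-1\|_1\leq2$, we may assume $|s|\sqrt R\leq1/4$ in the first bound.
Jensen's inequality gives $\overline{\e^{sY}}\geq1$, so that
\[
  \|\nu-1\|_1\leq2\|\e^{sY}-1\|_1\leq2|s|\;\overline{|Y|\,\e^{|sY|}} .
\]
If $\sqrt R\leq1/2$, we conclude from $|Y|\leq2\sqrt R$. If $\sqrt R>1/2$, then
$|s|\leq1/2$, and the last average is bounded uniformly in $R$ because
$|\sin\phi|\leq|1+\sqrt R\,\e^{i\phi}|\leq2$. For the second bound, observe that
$\tilde\nu(g(\theta))=\e^{(s+2)\Delta(\theta)}/\cP(s)$. The inverse scatterer has
the same $R$, and its jump at $g(\theta)$ is $-\Delta(\theta)$. So $\tilde\nu$ is
the density $\nu$ of the inverse scatterer for the exponent $-2-s$, and the
first bound applies.

\noindent$\bullet$ \emph{The chain.} Let $U_n(\theta)$ be the mean of
$\e^{s(\Delta_n+\dots+\Delta_N)}$, given the phase $\theta$ at the start of gap
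$n$. Then $U_{N+1}=1$ and $U_n=D[\e^{s\Delta_n}\,U_{n+1}\circ g_n]$. Writing
$U_n=\overline{U_n}\,(1+h_n)$, we obtain
\begin{align*}
  \overline{U_n}&=\overline{U_{n+1}}\;\cP_n(s)\,(1+\kappa_n), &
  \kappa_n&=\overline{\nu_n\,h_{n+1}\circ g_n}
           =\overline{(\tilde\nu_n-1)\,h_{n+1}},\\
  h_n&=D(f_n-1), &
  f_n&=\nu_n\,(1+h_{n+1}\circ g_n)/(1+\kappa_n),
\end{align*}
where we used $\overline{h_{n+1}}=0$. Since $f_n$ is a probability density,
(\ref{gap}) gives $\|h_n\|_\infty\leq\varepsilon$ for all $n$. Therefore
$|\kappa_n|\leq1/2$. The mean absolute deviation of $h_{n+1}\circ g_n$ under
$\nu_n$ is at most $\|h_{n+1}\|_\infty$, so
$\|f_n-\nu_n\|_1\leq2\|h_{n+1}\|_\infty$. From (\ref{gap}) and (\ref{one}),
\[
  \|h_n\|_\infty\leq C\varepsilon|s|\sqrt{R_n}+\varepsilon\|h_{n+1}\|_\infty,
  \qquad
  |\kappa_n|\leq C|s+2|\sqrt{R_n}\,\|h_{n+1}\|_\infty .
\]
We iterate the first inequality, with $R_n=0$ for $n>N$, and use Cauchy--Schwarz:
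\[
  \sum_n|\ln(1+\kappa_n)|
  \leq C|s(s+2)|\sum_{j\geq1}\varepsilon^j\sum_n\sqrt{R_nR_{n+j}}
  \leq C\varepsilon\,|s(s+2)|\sum_nR_n .
\]
As $\mean{\e^{s\xi_N}}=\overline{U_1}$, this proves (\ref{comp}). Fixing the
initial phase would only multiply the moment by $1+h_1(\theta)\in[\frac12,\frac32]$.

Dividing (\ref{comp}) by $s$ and letting $s\to0$ gives
$|\mean{\xi_N}-\sum F_n|\leq2C_0\varepsilon\sum R_n$. Now let the scatterers form
a stationary ergodic sequence, independent of the gaps, with $\mean F<\infty$
and mean number $\rho_c$ per unit length. The average of $\xi_N$ over the
initial phase is the action of the whole chain, which is within $\ln2$ of the
logarithm of the norm of its transfer matrix. By the Furstenberg--Kesten
theorem, $\mean{\xi_N}/N$ thus tends to the top exponent of the matrix product.
By Oseledets' theorem, at most one initial direction fails to grow at this
rate, and the phase after the first gap avoids it almost surely because it has
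a density. We conclude that
\begin{equation}\label{lyap}
  \big|\gamma-\rho_c\mean F\big|\leq4\pi C_0\,\frac\rho k\;\rho_c\mean F
  \qquad\text{for }k\geq2\pi\rho .
\end{equation}

\head{Point impurities}
A peak $v\,\delta(x)$ has $\alpha=1+v/(2ik)$, and $\rho_c=\rho$. So (\ref{lyap})
proves (\ref{BT}), with a relative error $O(\rho/k)$ that is \emph{uniform in the
law of the weights}. The weights may be asymmetric and arbitrarily correlated,
provided they are stationary and ergodic. Since
$\mean F=\int_0^\infty\D y\,\Prob(|v|>y)\,y/(y^2+4k^2)$, the three laws of
\cite{BT} follow, with prefactors fixed by the tail alone.

\noindent$\bullet$ If $\Prob(|v|>y)\simeq By^{-\mu}$ with $0<\mu<2$, then
$\gamma\simeq\pi\rho B\,(2k)^{-\mu}/[2\sin(\pi\mu/2)]$.

\noindent$\bullet$ If $\Prob(|v|>y)\simeq By^{-2}$, then
$\gamma\simeq\rho B\ln k/(4k^2)$.

\noindent$\bullet$ If $\Prob(|v|>y)\simeq B\ln^{-\mu}y$ with $\mu>1$, then
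$\gamma\simeq\rho B\ln^{1-\mu}k/(\mu-1)$.

For i.i.d.\ point scatterers we also obtain the generalized Lyapunov exponent
$\Lambda(s)$. We define it as the abscissa of convergence of the Laplace
transform of $\mean{\e^{s\xi(x)}}$. It equals
$\lim x^{-1}\ln\mean{\e^{s\xi(x)}}$ whenever this limit exists. Conditioning on
the number of impurities in $[0,x]$ gives, for $\lambda>-\rho$,
\[
  \int_0^\infty\D x\,\e^{-\lambda x}\mean{\e^{s\xi(x)}}
  =\sum_{N\geq0}\frac{\rho^N}{(\rho+\lambda)^{N+1}}\,
  \mean{\e^{s\xi_N}}_{\rho+\lambda},
\]
where the last average uses gaps of mean $1/(\rho+\lambda)$. Put
$\sigma=\rho\mean\cP$ and $b=2\pi C_0|s(s+2)|\sigma/k$, and suppose that $b$ and
$2\pi\sigma/k$ are at most $1/2$. For $\rho+\lambda\leq2\sigma$, (\ref{comp})
places that average between $\mean{\cP\e^{-bR}}^N$ and $\mean{\cP\e^{bR}}^N$.
Hence $\Lambda+\rho$ lies between $\rho\mean{\cP\e^{-bR}}$ and
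$\rho\mean{\cP\e^{bR}}$, and
\[
  |\Lambda-\rho\mean{\cP-1}|\leq2b\rho\mean{R\cP}.
\]
Let $s\neq0,-2$ and $R>0$. The function $\cP(s)$ is strictly convex and equals
$1$ at $s=0$ and $s=-2$, so $\cP-1$ has the sign of $s(s+2)$. Moreover
$\cP-1\simeq s(s+2)R/4$ as $R\to0$, and $\cP$ tends to $0$ or $\infty$ as
$R\to1$. Thus $R\cP\leq C_s|\cP-1|$, and
\begin{equation}\label{gle}
  \Lambda(s)=\rho\,\big\langle P_{s/2}(1+v^2/2k^2)-1\big\rangle\,
  \big[1+O_s(\rho\mean\cP/k)\big].
\end{equation}
If $\mean\cP$ is finite, it tends to $1$ as $k\to\infty$.

For a power law tail with $0<\mu<2$ and $-2-\mu<s<\mu$, integration by parts and
dominated convergence show that the average in (\ref{gle}) is asymptotic to
\[
  B(2k)^{-\mu}\mu\int_0^\infty\D y\,y^{-1-\mu}\,[P_{s/2}(1+2y^2)-1].
\]
The Mellin transform of $P_{s/2}(1+2y^2)={}_2F_1(-\frac s2,1+\frac s2;1;-y^2)$
then gives
\[
  \frac{\Lambda(s)}\gamma\longrightarrow\frac2\pi\,\sin\frac{\pi s}2\;
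  \frac{\Gamma(\frac{\mu-s}2)\,\Gamma(\frac{\mu+2+s}2)}
       {\Gamma(\frac\mu2)\,\Gamma(1+\frac\mu2)} .
\]
This is Texier's formula \cite{T1}. For Poisson impurities it is now proved, as
one case of (\ref{gle}), which assumes neither symmetry nor a power law.

The supersymmetric impurities of \cite{BT} multiply the two components of $Z$
by $\e^{\pm\eta}$, so $T=1/\cosh^2\eta$. The same bounds give
$\gamma=\rho\mean{\ln\cosh\eta}[1+O(\rho/k)]$, and (\ref{gle}) holds with
$\cosh2\eta$ as the argument of the Legendre function.

\head{New energy dependences for impurities of finite width}
We now prove (\ref{main}). From here on, constants may depend on $u$, $m$,
$\rho$ and the law of $v$.

Group the impurities of (\ref{model}) into \emph{clusters}, that is, maximal runs
in which consecutive positions are less than $a$ apart. The exponential law has
no memory. The clusters are therefore i.i.d.\ scatterers, separated by
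independent exponential gaps of mean $1/\rho$. The number $K$ of impurities in a
cluster is geometric, with $\mean K=\e^{\rho a}$, and $\rho_c=\rho/\mean K$.
Thus (\ref{lyap}) accounts for all overlaps, and it remains to compute $\mean F$
for the potential of one cluster,
\[
  W(x)=\sum_{j=1}^Kv_j\,u(x-x_j).
\]
Let $S=\sum_j|v_j|$. By (\ref{tail}) and a union bound,
\begin{equation}\label{S}
  \Prob(S>y\,|\,K)\leq CK^{1+\mu}y^{-\mu}\qquad(y>0).
\end{equation}
We use three deterministic estimates, proved in appendix A.

\noindent(a) For every $k>0$, $F\leq(Ka+1/k)\sqrt{k^2+S}$.

\noindent(b) There is $c\in(0,1)$ such that, for $k\geq1$ and $S\leq ck^2$,
\[
  \Big|\,|\beta|-\frac{|\hat W(2k)|}{2k}\Big|\leq C\,S\,k^{-m-2}\min(1,S/k).
\]

\noindent(c) Let one weight $v$ tend to $\pm\infty$, the rest of the cluster
being fixed. Let $k$ stay bounded away from $0$, with
$k^2/|v|\to\lambda\in[0,\infty)$. Then
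$F/\sqrt{|v|}\to\int\D x\,(\pm u-\lambda)_+^{1/2}$.

\vspace{0.15cm}
\noindent{\it Low clusters, $S\leq ck^2$.--}
Since $|\hat W(2k)|\leq CSk^{-m-1}$, (b) gives $F\leq CS^2k^{-2m-4}$. In
particular $F$ is bounded. With (\ref{S}) we find, for every $\mu>0$,
\begin{equation}\label{low}
  \mean{F\,\mathbf 1_{S\leq ck^2}}=O\big(k^{-2\mu}\ln k+k^{-2m-4}\big).
\end{equation}
If $\mu\leq2$ the second term can be dropped, and the contribution is
$o(k^{1-2\mu})$. If $\mu>2$, then $\mean{S^2}<\infty$. The quantity
\[
  k^{2m+4}\big[F\,\mathbf 1_{S\leq ck^2}-|\hat W(2k)|^2/8k^2\big]
\]
is bounded by $CS^2$, and by (b) it tends to zero for each cluster. Its mean
therefore tends to zero. Furthermore
\[
  \mean{|\hat W(2k)|^2}=|\hat u(2k)|^2\Big[\mean K\mean{v^2}
  +\mean v^2\Big\langle\sum_{i\neq j}\e^{2ik(x_i-x_j)}\Big\rangle\Big].
\]
The last average vanishes as $k\to\infty$ by the Riemann--Lebesgue lemma, since
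the differences $x_i-x_j$ have densities and $\mean{K^2}<\infty$. Multiplying by
$\rho_c$, we obtain the second term of (\ref{main}), up to $o(k^{-2m-4})$.

\vspace{0.15cm}
\noindent{\it High clusters, $S>ck^2$.--}
Define the reduced tunnelling action
\[
  \cS(y)=\int\D x\,\big(y\,u(x)-1\big)_+^{1/2}.
\]
It vanishes for $y\leq1$, and increases continuously and strictly to infinity
for $y\geq1$. Let $y(z)>1$ solve $\cS(y)=z$. We claim that for all $\mu>0$ and
$z>0$
\begin{equation}\label{big}
  \lim_{k\to\infty}k^{2\mu}\,\Prob(F>zk)=\mean K\,A\,y(z)^{-\mu}.
\end{equation}
For large $k$, only high clusters can have $F>zk$. By (\ref{S}) and dominated
convergence, it is enough to find the limit at fixed $K$ and fixed positions.

A high cluster contains a weight with $|v_j|>ck^2/K$. Two such weights occur
with probability $O(k^{-4\mu})$. Up to this error, we may therefore sum over $j$
the probabilities of the events $\{F>zk,\ |v_j|>ck^2/K\}$.

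Fix the weights other than $v_j$. By (c), $F/k-\cS(v_j/k^2)\to0$ uniformly for
$c/K\leq|v_j|/k^2\leq L$, whatever $L$ is. The range $|v_j|>Lk^2$ has
probability at most $CL^{-\mu}k^{-2\mu}$. Letting $k\to\infty$ and then
$L\to\infty$, we see from (\ref{tail}) that $k^{2\mu}$ times the conditional
probability of the event tends to $A\,y(z)^{-\mu}$. This quantity is bounded
uniformly in the other weights, so we may average over them. Summing over $j$
proves (\ref{big}).

For high clusters and $k\geq1$, (a) gives $F\leq CK\sqrt S$. With (\ref{S}) this
yields
\[
  k^{2\mu}\,\Prob(F>zk,\ S>ck^2)\leq C\min(1,z^{-2\mu}),
\]
which is integrable in $z$ when $\mu>1/2$. We can then integrate (\ref{big}):
\begin{align*}
  k^{2\mu-1}\mean{F\,\mathbf 1_{S>ck^2}}
  &\longrightarrow\mean KA\int_1^\infty\D y\,\mu\,y^{-1-\mu}\cS(y)\\
  &=\mean KA\Big(\int u^\mu\Big)\int_1^\infty\D y\,\mu\,y^{-1-\mu}\sqrt{y-1}.
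\end{align*}
The last integral is $\sqrt\pi\,\Gamma(\mu-\frac12)/[2\Gamma(\mu)]$.
Multiplication by $\rho_c$ gives the first term of (\ref{main}). The relative
error $O(\rho/k)$ in (\ref{lyap}) is absorbed in the remainder, and (\ref{main})
is proved.

\vspace{0.15cm}
The first term of (\ref{main}) is asymptotic to
$\rho\,\mean{\int\D x\,(v\,u(x)-E)_+^{1/2}}$. It describes tunnelling through the
rare bumps that rise above $E$. The second term is the Born formula
(\ref{born}). Comparing them gives the following regimes.

\noindent$\bullet$ For $1/2<\mu<m+5/2$ tunnelling dominates, and
\begin{equation}\label{law}
  \lloc\propto E^{\mu-1/2}.
\end{equation}
For a $C^\infty$ bump this holds for \emph{every} $\mu>1/2$. No finite number of
moments of the potential is then enough to ensure (\ref{born}).

\noindent$\bullet$ For $\mu>m+5/2$ the Born formula holds up to $o(k^{-2m-4})$.
For a square bump it reads $\gamma=\rho\mean{v^2}\sin^2(ka)/8k^4+o(k^{-4})$. The
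threshold for square bumps is thus exactly $\mu=5/2$, although the variance is
finite for all $\mu>2$.

\noindent$\bullet$ The laws $E^{\mu-1/2}$ and $E^{\mu/2}$ agree only at $\mu=1$.
For symmetric tails the prefactors then agree too: (\ref{main}) gives
$\gamma\simeq\pi\rho A(\int u)/2k$, which is the result for $\delta$-peaks of
weight $v\int u$. At this order the solvable Cauchy case cannot reveal the
effect of the width.

\head{Fluctuations}
Under single parameter scaling \cite{ATAF,T1}, the relative fluctuations of
$\xi(x)$ are of order $(\lloc/x)^{1/2}$. This fails in the regime (\ref{law}).
Let $0<\mu<m+5/2$ and $\tau>0$, and take $N=\lfloor\tau k^{2\mu}/\mean K\rfloor$
clusters, which occupy a length $x\simeq\tau k^{2\mu}/\rho$. \emph{Then, as
$k\to\infty$,}
\begin{equation}\label{cp}
  \xi_N/k\ \longrightarrow\ \sum_i\cS(y_i)\qquad\textit{in law},
\end{equation}
\emph{where the $y_i$ are Poisson points on $(1,\infty)$ with intensity
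$\tau A\mu\,y^{-1-\mu}\,\D y$.}

To prove this, let $X_N=\xi_N-\sum F_n$. The series in (\ref{P}) converges at
$R=1$ for $s=\pm1/2$, so $\overline{\e^{\pm Y/2}}\leq1+CR$. For fixed scatterers,
(\ref{comp}) then gives $\mean{\e^{|X_N|/2}}\leq2\exp(C\sum R_n)$. By Jensen's
inequality and an average over the scatterers,
$\mean{|X_N|}\leq C(1+N\mean R)$. From (\ref{S}) and (\ref{low}),
\[
  N\mean R\leq N\,\Prob(S>ck^2)+2N\mean{F\,\mathbf 1_{S\leq ck^2}}
  =O(\ln k+k^{2\mu-2m-4})=o(k).
\]
So $X_N$ and the total action of the low clusters are both $o(k)$ in mean. The
mean number of high clusters is bounded, so those with $F\leq zk$ contribute at
most $Cz$ to the mean of $\sum F_n/k$. By (\ref{big}) and independence, the
values $F_n/k>z$ converge to the Poisson points $\cS(y_i)>z$. Letting $z\to0$
gives (\ref{cp}).

For $\mu>1/2$ the sample just considered has $x/\lloc\propto k\to\infty$. Yet
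$\xi_N$ fluctuates as much as its mean, and the limit (\ref{cp}) is zero with
probability $\e^{-\tau A}$. The distance between barriers, of order $E^\mu$, is
a second length scale, much larger than $\lloc$.

\head{Superlocalization}
Now fix any $k>0$. Given the scatterers and the earlier gaps, the phase entering
a scatterer has a density at most $1+\varepsilon$. Hence
$\mean{\e^{\pm X_N/2}}\leq[C(1+\varepsilon)]^N$, and the Borel--Cantelli lemma
shows that, for arbitrary scatterers,
\begin{equation}\label{sup}
  \xi_N=\sum_{n=1}^NF_n+O(N)\qquad\text{almost surely}.
\end{equation}
For a stationary ergodic sequence with $\mean F=\infty$, it follows that
$\xi_N/\sum F_n\to1$. For $\delta$-peaks this justifies the argument of
\cite{BT}, without requiring independent weights.

For the bumps (\ref{model}), we repeat the proof of (\ref{big}) with $k$ fixed
and $z\to\infty$. By (a), $F\leq C_kK\sqrt{1+S}$, so (\ref{S}) supplies the
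domination. At fixed $K$, the event $F>z$ requires a weight of order $z^2$, and
two such weights have negligible probability. Estimate (c) with $\lambda=0$ then
gives
\[
  \Prob(F>z)\simeq\mean K\,A\,\Big(\int\sqrt u\Big)^{2\mu}z^{-2\mu}.
\]
Let $x\simeq N\mean K/\rho$ be the end of cluster $N$. The limit theorems for
sums of i.i.d.\ positive variables with such a tail \cite{Fel}, together with
(\ref{sup}), give two cases.

\noindent$\bullet$ For $0<\mu<1/2$, $\xi_N/(\rho x)^{1/2\mu}$ converges to the
stable law with Laplace transform
$p\mapsto\exp[-A\,\Gamma(1-2\mu)\,(p\int\sqrt u)^{2\mu}]$.

\noindent$\bullet$ For $\mu=1/2$, $\xi_N/[\rho x\ln(\rho x)]$ tends in
probability to $A\int\sqrt u$.

\noindent The exponent $1/2\mu$ is the one found in \cite{CMS} for square
barriers on a lattice. Here it holds for overlapping bumps with weights of
either sign.

\head{Conclusion}
The bound (\ref{comp}) controls the random phase approximation for every real
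moment, uniformly in the scatterers. For $\delta$-peaks it turns the high energy
expansions of \cite{BT,T1} into theorems, with relative error $O(\rho/k)$. For
impurities of nonzero width it leads to different laws, collected in
table~\ref{tab}. The finiteness of the variance no longer marks a transition.
The thresholds are $\mu=1/2$ and a value $\mu=m+5/2$ set by the smoothness of the
impurity.

\begin{table}[!ht]
\centering
\begin{tabular}{lll}
Impurity & Tail exponent & Behaviour\\
\hline\hline
$\delta$-peak \cite{BT} & $0<\mu<2$ & $\lloc\propto E^{\mu/2}$\\
 & $\mu=2$ & $\lloc\propto E/\ln E$\\
 & $\mu>2$ & $\lloc\propto E$\\
\hline
bump of regularity $m$ & $0<\mu<1/2$ & $\xi\sim x^{1/2\mu}$\\
 & $\mu=1/2$ & $\xi\sim x\ln x$\\
 & $1/2<\mu<m+5/2$ & $\lloc\propto E^{\mu-1/2}$\\
 & $\mu>m+5/2$ & Born formula, up to $o(E^{-m-2})$\\
\hline
$C^\infty$ bump & $\mu>1/2$ & $\lloc\propto E^{\mu-1/2}$\\
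\hline\hline
\end{tabular}
\caption{\it Localization by impurities whose weights have a power law tail.}
\label{tab}
\end{table}

As in \cite{BT}, our statements concern solutions of the initial value problem
at a given energy. We have not treated profiles with several maxima, for which
resonant tunnelling must be controlled, nor profiles of unbounded support, nor
heavy tails that are purely attractive.

\head{Appendix A}
We prove the three estimates for a single cluster. Its support lies in an
interval $I$ of length at most $Ka$, and $|W|\leq S$.

\noindent$\bullet$ \emph{Proof of (a).} Let $\kappa=\sqrt{k^2+S}$. In the
variables $(\psi'/\kappa,\psi)$ the Schr\"odinger equation is a linear system
whose matrix has norm at most $\kappa$. Returning to $(\psi'/k,\psi)$ costs a
factor $\kappa/k$. Thus $F\leq\kappa Ka+\ln(\kappa/k)$, which implies (a).

\noindent$\bullet$ \emph{Proof of (b).} We use adiabatic iteration, in the manner
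of Berry \cite{Ber}. Let $\|f\|_{(j)}=\sum_{i\leq j}\int|f^{(i)}|$. We may assume
$W$ smooth with $\|W\|_{(m+1)}\leq CS$. Indeed mollified versions of $W$ obey
this bound and converge in $L^1$, and both $|\beta|$ and $\hat W$ pass to the
limit. Put $\zeta=\|W\|_{(m+1)}/k^2\leq Cc$, which is small if $c$ is small.

Set $p_0=\sqrt{k^2-W}$, $\phi_0=\frac14\ln(1-W/k^2)$ and
$Z_0=p_0^{-1/2}\psi'+ip_0^{1/2}\psi$. The Schr\"odinger equation becomes the case
$j=0$, $\omega_0=-1$ of
\begin{equation}\label{ad}
  Z_j'=ip_jZ_j+\omega_j\,\phi_j'\,Z_j^* .
\end{equation}
The substitution
$Z_j=\cosh\phi_{j+1}\,Z_{j+1}+i\omega_j\sinh\phi_{j+1}\,Z_{j+1}^*$ preserves this
form if
\[
  \tanh2\phi_{j+1}=\phi_j'/p_j,\qquad
  p_{j+1}=\sqrt{p_j^2-\phi_j'^{\,2}},\qquad\omega_{j+1}=-i\omega_j .
\]
Outside the support of $W$ we have $Z_j=\sqrt k\,Z$, so $\beta$ can be computed
from any of these systems.

For $j\geq1$, Leibniz's rule and $\sup|f|\leq\int|f'|$ give
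$\|f_1f_2\|_{(j)}\leq C\|f_1\|_{(j)}\|f_2\|_{(j)}$, with a constant independent
of the length of the support. We can therefore expand the square roots, the
logarithm and the inverse hyperbolic tangent in power series. Each step gives
$\phi_{j+1}=\phi_j'/2k$ up to a relative correction of order $\zeta$. By
induction, for $0\leq j\leq m$,
\[
  \Big\|\frac{p_j}k-1\Big\|_{(m+1-j)}\leq C\zeta,\qquad
  \Big\|\phi_j+\frac{W^{(j)}}{4k^2(2k)^j}\Big\|_{(m+1-j)}\leq C\zeta^2k^{-j}.
\]
In particular $\int|\phi_m'|\leq C\zeta k^{-m}$. We can also choose a primitive
$\Phi$ of $p_m$ with $|\Phi(x)-kx|\leq Ck\zeta$. Factor $\e^{i\Phi}$ out of $Z_m$
and iterate (\ref{ad}). Only odd orders contribute to $\beta$, so
\[
  |\beta|=\Big|\int\D x\,\phi_m'\,\e^{-2i\Phi}\Big|+O(\zeta^3k^{-3m}).
\]
Replacing $\phi_m'$ by $-W^{(m+1)}/[4k^2(2k)^m]$ costs $O(\zeta^2k^{-m})$.
Replacing $\Phi$ by $kx$ costs $O(\zeta k^{-m}\min(1,k\zeta))$. The remaining
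integral has modulus $|\hat W(2k)|/2k$. As $\zeta\leq CS/k^2$, this is (b).

\noindent$\bullet$ \emph{Proof of (c).} Let $q=\sqrt{|v|}$. On $I$ the equation is
$\psi''=q^2Q_q\psi$, where $Q_q$ converges uniformly to $Q=\pm u-\lambda$ (with
$u$ translated to the position of the large weight). Let $M_J$ be the transfer
matrix across a subinterval $J$, in the variables $(\psi'/q,\psi)$. Passing to
$(\psi'/k,\psi)$ changes $\ln\|M_I\|$ by $O(\ln q)$ only. It is thus enough to
show that $q^{-1}\ln\|M_I\|\to\int_I\sqrt{Q_+}$. Fix $\delta\in(0,1)$ and take $q$
so large that $|Q_q-Q|\leq\delta/2$.

For the upper bound, let $w=\sqrt{|Q|+\delta}$ and
$\mathcal N=q^2w^2\psi^2+\psi'^2$. Using $2qw|\psi\psi'|\leq\mathcal N$, we get
\[
  \tfrac12\,\D\ln\mathcal N\leq|\D\ln w|+q\,\frac{|w^2+Q_q|}{2w}\,\D x
  \leq|\D\ln w|+q\big(\sqrt{Q_+}+\sqrt\delta\big)\,\D x .
\]
The function $\ln w$ has bounded variation and does not depend on $q$. Since
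$\delta$ is arbitrary, every fixed $J$ satisfies
\begin{equation}\label{up}
  \ln\|M_J\|\leq q\int_J\sqrt{Q_+}+o(q).
\end{equation}

For the lower bound, take $J=\{Q>\delta\}$. This is an interval, possibly empty,
because $u$ rises and then falls. On it $\delta/2\leq Q_q\leq2$. The Riccati
variable $z=\psi'/(q\psi)$, started from $z=1$, obeys $z'=q(Q_q-z^2)$ and stays in
$[\sqrt{\delta/2},\sqrt2]$. Dividing its equation by $z$ and integrating gives
$q\int_J(Q_q/z-z)=O(1)$. The increase of $\ln\psi$ across $J$ is therefore
\[
  q\int_Jz=\frac q2\int_J\Big(z+\frac{Q_q}z\Big)+O(1)
  \geq q\int_J\sqrt{Q_q}-O(1).
\]
On the two remaining pieces of $I$ we have $Q\leq\delta$, and (\ref{up}) applies.
A $2\times2$ matrix of determinant one has the same norm as its inverse. Hence
\[
  \ln\|M_I\|\geq q\int_J\sqrt Q-q\,|I|\sqrt\delta-o(q).
\]
Letting $\delta\to0$ completes the proof.

\end{document}
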